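\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmbridge}{Theorem~\ref{thm:bridge}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}

\begin{document}
\title[Highly twisted braids and thin position]{Thin position shows that highly twisted braids realize the braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller and Hubbard proved that an $n$-braid whose fractional Dehn twist coefficient $\omega$ satisfies $|\omega|>n-1$ has the fewest strands among all braids with the same closure. Their proof rests on the Upsilon invariant from knot Floer homology and on the generalized Jones conjecture. We give a short three-dimensional proof that needs neither: we put the braid axis in thin position and apply Euler's formula to one level sphere. The same argument shows that the bridge index of the closure of any $n$-braid is at least $\min\{n,|\omega|\}$.
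\end{abstract}
\maketitle

\section{Introduction}

Let $B_n$ be the braid group on $n$ strands, with Artin generators $a_1,\dots,a_{n-1}$ and full twist $\Delta^2=(a_1\cdots a_{n-1})^n$. The \emph{fractional Dehn twist coefficient} $\omega(\beta)$ of $\beta\in B_n$ is the average number of turns that $\beta$, acting on the punctured disk, makes about the boundary; see Section~\ref{sec:FDTC}. The \emph{braid index} of a link is the least number of strands of a braid that closes up to it. The purpose of this note is to give an elementary proof of the following theorem.

\begin{theorem}[Feller--Hubbard {\cite[Theorem~1.1]{FH}}]\label{thm:FH}
Let $n\geq2$ and $\beta\in B_n$. If $|\omega(\beta)|>n-1$, then the closure $\widehat\beta$ has braid index $n$.
\end{theorem}

We deduce it from a stronger statement. The \emph{bridge index} of a link is the least number of local maxima that a height function can have on it. It is at most the braid index.

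\begin{theorem}\label{thm:bridge}
Let $n\geq 2$ and $\beta\in B_n$, and let $b$ be the bridge index of $\widehat\beta$. If $b<n$, then $|\omega(\beta)|\leq b$.
\end{theorem}

As in~\cite{FH}, one obtains Conjecture~7.4 of Malyutin and Netsvetaev~\cite{MN}, now also for the bridge index. Here $\preceq$ is Dehornoy's order.

\begin{corollary}\label{cor:MN}
Let $n\geq 2$. If $\beta\in B_n$ satisfies $\beta\succeq\Delta^{2n}$ or $\beta\preceq\Delta^{-2n}$, then the braid index and the bridge index of $\widehat\beta$ both equal $n$.
\end{corollary}

To our knowledge, the only earlier proof of Theorem~\ref{thm:FH} is the original one. It expresses $\omega$ through the homogenization of the $\Upsilon$-invariant of Ozsv\'ath, Stipsicz, and Szab\'o~\cite{OSS}, estimates this homogenization by constructing cobordisms, and then invokes the generalized Jones conjecture, proved by Dynnikov and Prasolov~\cite{DP} and by LaFountain and Menasco~\cite{LM}. We use none of these ingredients, and we do not reprove the formula for $\omega$ in terms of $\Upsilon$. Beyond the standard description of $\omega$ as a translation number, we need only general position and elementary Morse theory.

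The proof has two steps. If $b<n$, then thin position of the braid axis gives a sphere that meets the link at most $2b$ times and meets the disks spanning the axis in essential arcs, and possibly circles. As the disk turns once around the axis, the arc that starts at a given point of the axis is carried to its image under $\beta$. Each change of this arc adds at most one full twist, and Euler's formula provides a starting point at which at most $b$ changes add any.

Both steps adapt known ideas. Thin position and the argument with high and low disks are due to Gabai~\cite[Section~4]{Gabai}. Comparing a family of level surfaces with a family of fibers goes back to Rubinstein and Scharlemann~\cite{RS} and to Bachman and Schleimer~\cite{BS}. The closest precedent for the first step is the work of Cengiz~\cite{Cengiz}, who puts a fibered knot in thin position in order to bound the translation distance of its monodromy in the arc complex. The second step belongs to the theory of braid foliations of Bennequin and Birman--Menasco; see~\cite{BF}. In particular, the idea of bounding the twisting of a braid by counting singularities around one vertex is due to Ito~\cite{Ito} and Ito and Kawamuro~\cite[Section~5]{IK}, who apply it to incompressible surfaces. What we add is a count that works for a level sphere punctured by the link and gives the constant in Theorem~\ref{thm:FH}. Both steps are proved in full below.

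\subsection*{Organization}
Section~\ref{sec:FDTC} recalls how to estimate $\omega$ using arcs. Section~\ref{sec:sphere} produces the sphere, and Section~\ref{sec:count} carries out the count. The statements above are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:optimality} concerns optimality.

\section{Background on the fractional Dehn twist coefficient}\label{sec:FDTC}

Fix $n\geq2$, a closed oriented disk $D$, and a set $P$ of $n$ interior points. We view $B_n$ as the mapping class group of $(D,P)$ relative to $\partial D$.

The boundary of the universal cover $\widetilde D$ of $D\setminus P$ consists of lines. Fix one of them, $\ell$, and let $\E$ be the set of all the others. A hyperbolic metric with geodesic boundary compactifies $\widetilde D$ to a closed disk. Removing the closure of $\ell$ from the boundary circle of this disk leaves a copy of $\R$, which we orient from left to right as seen from $\ell$. The elements of $\E$ are disjoint intervals in $\R$, so $\E$ is totally ordered.

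Every braid has a lift that fixes $\ell$ pointwise. These lifts define the order-preserving \emph{Nielsen--Thurston action} of $B_n$ on $\R$ and on $\E$. The central element $\Delta^2$ acts like the deck transformation $\tau$ that shifts $\ell$ one period to the right. In a coordinate on $\R$ with $\tau(x)=x+1$, we have
\[\omega(\beta)=\lim_{k\to\infty}\frac{\beta^k(x)}{k}\qquad\text{for every }x\in\R.\]
This agrees with the homogenization of the Dehornoy floor, which is the definition used in~\cite{FH}; see Malyutin~\cite{Mal}, and compare~\cite[Theorem~4.16]{IK}. Since $\beta$ preserves the order and commutes with $\tau$, the inequality $\beta e\leq\tau^re$ gives $\beta^ke\leq\tau^{rk}e$ for all $k\geq1$. Hence, for $r\in\Z$,
\begin{equation}\label{eq:omega}
\text{if $\beta e\leq\tau^re$ for some $e\in\E$, then $\omega(\beta)\leq r$.}
\end{equation}

A properly embedded arc in $D\setminus P$ with endpoints on $\partial D$ is \emph{essential} if there are points of $P$ on both sides of it. For each $v\in\partial D$ fix a lift $\tilde v\in\ell$. If $\gamma$ is an arc starting at $v$, let $\tilde\gamma$ be its lift starting at $\tilde v$, and let $[\gamma]$ be the boundary line on which $\tilde\gamma$ ends. This line depends only on the homotopy class of $\gamma$ relative to its endpoints, and it belongs to $\E$ exactly when $\gamma$ is essential. Moreover, $[\beta(\gamma)]=\beta[\gamma]$.

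\begin{lemma}\label{lem:crossing}
Let $\gamma$ and $\gamma'$ be essential arcs starting at $v$. Suppose that $\gamma'$, after being pushed slightly to its left, is transverse to $\gamma$ and crosses it from left to right at most $r$ times. Then $[\gamma']\leq\tau^r[\gamma]$.
\end{lemma}
\begin{proof}
Each of the disjoint arcs $\tilde\gamma,\tau\tilde\gamma,\dots,\tau^r\tilde\gamma$ separates $\widetilde D$, and the lift of the pushed arc starts to the left of all of them. If $[\gamma']>\tau^r[\gamma]$, it ends to the right of all of them. It then crosses each from left to right, which gives $r+1$ such crossings in $D$.
\end{proof}

\section{A sphere that meets the pages in essential arcs}\label{sec:sphere}

Let $L=\widehat\beta\subset S^3$ be the closure of $\beta\in B_n$, and let $A$ be its axis. The \emph{pages} are the disks $D_\theta$, $\theta\in\R/\Z$, with boundary $A$ whose interiors fiber $S^3\setminus A$. Each page meets $L$ transversely in $n$ points, and $L$ has linking number $n$ with $A$.

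Let $S\subset S^3$ be a smooth sphere transverse to $A$. The points of $S\cap A$ are its \emph{vertices}. An \emph{event} is a point of $S\setminus A$ that lies on $L$ or at which $S$ is tangent to a page. A page is \emph{regular} if it contains no event, and \emph{singular} otherwise. A regular page meets $S$ in circles and arcs, and each vertex is an endpoint of exactly one of these arcs. We call $S$ \emph{generic} if it has finitely many events, at most two in each page, and each of them is
\begin{itemize}
\item a point off $L$ at which $\theta|_S$ has a local extremum $\pm(x^2+y^2)$, a saddle $x^2-y^2$, or a birth--death singularity $x^3\pm y^2$; or
\item a transverse intersection or quadratic tangency of $S$ with $L$, at which $S$ is transverse to the page.
\end{itemize}
We must allow two events in one page, as well as the two degenerate types of event, because the next proof may single out just one level of a height function.

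\begin{prop}\label{prop:sphere}
If $L$ has bridge index $b<n$, then there is a generic sphere $S$ that meets $A$, meets $L$ in at most $2b$ points, and meets no regular page in an inessential arc.
\end{prop}
\begin{proof}
Call a Morse function $h\colon S^3\to\R$ \emph{admissible} if it has exactly two critical points, both off $L\cup A$, if $h|_L$ is Morse with $b$ local maxima, and if $h|_A$ is Morse with distinct critical values. Such functions exist by the definition of $b$. The regular levels $S_t=h^{-1}(t)$ are spheres. They meet $L$ in at most $2b$ points, since $L$ is a union of $2b$ arcs on which $h$ is strictly monotone.

On each open interval between consecutive critical values of $h|_A$, the number $|S_t\cap A|$ is constant. Let $w$ be the largest of these numbers, and call the intervals that attain it \emph{widest}. Choose an admissible $h$ that minimizes $w$ and, subject to that, the number of widest intervals.

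Small perturbations of $h$ preserve these properties. By the standard general position for one-parameter families of functions (Cerf~\cite{Cerf}; it follows from the multijet transversality theorem~\cite[Chapter~II, \S4]{GG}), we may therefore assume the following in the interior of every page $D_\theta$. Each critical point of $h|_{D_\theta}$ is nondegenerate or of birth--death type and is not on $L$; and among these critical points and the points of $L\cap D_\theta$, no three have the same height.

Then every regular level $S_t$ transverse to $A$ is generic. Indeed, where $S_t$ is tangent to $D_\theta$, the derivative of $h$ across the pages is nonzero, so $\theta|_{S_t}$ has a singularity of the same type as $h|_{D_\theta}$. The tangencies are thus isolated, and they do not accumulate on $A$, because $S_t$ is transverse to $A$.

Fix a widest interval $(t_-,t_+)$. For $t$ in this interval, a \emph{high disk} at level $t$ is a disk in a page, disjoint from $L$, that is bounded by an arc of $A$ with interior above $S_t$ and an arc along which the page meets $S_t$ transversely. Its interior is allowed to meet $S_t$. \emph{Low disks} are defined in the same way, with ``below'' in place of ``above''. By transversality, such disks persist when $t$ and the page are varied slightly.

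Since the interval is widest, $t_-$ is the height of a local minimum $q$ of $h|_A$. As $dh_q\neq0$, there is a page on which $h$ has positive inward derivative at $q$. In that page, the sublevel sets of $h$ near $q$ are small half-disks. So there are low disks at all levels just above $t_-$. Likewise, there are high disks at all levels just below $t_+$.

\begin{claim}\label{claim:thin}
No level $t\in(t_-,t_+)$ has both a high disk and a low disk.
\end{claim}
Suppose that one does. We may assume that $S_t$ is transverse to $L$ and that the two disks lie in different pages. Write their boundaries as $\alpha_+\cup\gamma_+$ and $\alpha_-\cup\gamma_-$, with $\alpha_\pm\subset A$ and $\gamma_\pm\subset S_t$. The disks are disjoint, except for any common endpoints of $\alpha_+$ and $\alpha_-$. Sliding $A$ across both is an isotopy in $S^3\setminus L$ to the curve $A'$ obtained by replacing $\alpha_\pm$ with $\gamma_\pm$.

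If $\alpha_+$ and $\alpha_-$ share both endpoints, then $A'$ is a simple closed curve in $S_t$ that has linking number $n$ with $L$. Each of the two disks that it bounds in $S_t$ meets $L$ at least $n$ times. Thus $2n\leq2b$, contrary to assumption.

Otherwise we tilt the horizontal part of $A'$ slightly. If $\alpha_+$ and $\alpha_-$ share one endpoint, we make $\gamma_+\cup\gamma_-$ monotone. If they are disjoint, we give $\gamma_+$ a single maximum just below $t$ and $\gamma_-$ a single minimum just above $t$. In both cases $A'$ meets each level in $(t_-,t_+)$ at most $w-2$ times. Outside this interval, we have only deleted whole arcs of $A$, namely the parts of $\alpha_\pm$ lying there. So either $w$ has decreased, or it is unchanged and there are fewer widest intervals. By isotopy extension, there is a diffeomorphism $\psi$ of $S^3$ that fixes $L$ and takes $A$ to $A'$. The admissible function $h\circ\psi$ contradicts the choice of $h$, and the claim is proved.

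The levels with a high disk and the levels with a low disk thus form two disjoint nonempty open subsets of $(t_-,t_+)$. Since the interval is connected, some $t$ lies in neither, and we set $S=S_t$. An inessential arc of $S$ in a regular page would cut off a disk disjoint from $L$, and an outermost arc of $S$ in that disk would cut off a high or a low disk. So there is no such arc.
\end{proof}

\section{The fractional Dehn twist coefficient and Euler's formula}\label{sec:count}

Choose a smooth family of diffeomorphisms $\Phi_\theta\colon(D,P)\to(D_\theta,D_\theta\cap L)$, $\theta\in\R$, that all agree on $\partial D$ and satisfy $\Phi_{\theta+1}\circ\beta=\Phi_\theta$ for a diffeomorphism representing $\beta$. (The opposite convention replaces $\beta$ by $\beta^{-1}$ and does not affect $|\omega|$.) We use these maps to draw all pages in $D$.

Let $S$ be a generic sphere and put $C_\theta=\Phi_\theta^{-1}(S)$. For a vertex $v$ and a regular page $D_\theta$, let $\gamma_v(\theta)$ be the arc of $C_\theta$ that starts at $v$. Then
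\begin{equation}\label{eq:monodromy}
\gamma_v(\theta+1)=\beta(\gamma_v(\theta)).
\end{equation}
Of the two balls bounded by $S$, let $W_v$ be the one to the left of $\gamma_v(\theta)$. It does not depend on $\theta$. If $v$ and $v'$ are the two ends of an arc, then $W_v\neq W_{v'}$.

Between singular pages, $C_\theta$ changes by an isotopy of $D$ fixing $\partial D\cup P$. Across a singular page it changes, up to such an isotopy, only in small disjoint disks, one around each event. In each of these disks one of the two balls gains ground from the other, in one of three ways:
\begin{enumerate}[(i)]
\item a small circle appears or disappears (a local extremum);
\item the gaining side acquires a band that joins two strands of $C_\theta$ (a saddle);
\item one strand is pushed sideways, possibly across a point of $P$.
\end{enumerate}
A birth--death singularity or a tangency with $L$ changes nothing up to isotopy; we regard it as a small push of type (iii) in an arbitrarily chosen direction. An event is \emph{expanding for $v$} if $W_v$ is the ball that gains.

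\begin{lemma}\label{lem:step}
Let $D_\theta$ and $D_{\theta'}$ be regular pages, where $\theta<\theta'<\theta+1$, with at most one singular page between them. Let $r$ be the number of events between them that are expanding for $v$. If $\gamma=\gamma_v(\theta)$ and $\gamma'=\gamma_v(\theta')$ are essential, then $[\gamma']\leq\tau^r[\gamma]$.
\end{lemma}
\begin{proof}
Let $W=\Phi_\theta^{-1}(W_v)$ and $W'=\Phi_{\theta'}^{-1}(W_v)$. Push $\gamma'$ slightly to its left, that is, into $W'$. It crosses $\gamma$ from left to right exactly where it leaves $W$ through $\gamma$. Outside the disks of the $r$ expanding events we have $W'\subset W$, so no crossing occurs there. By Lemma~\ref{lem:crossing}, it suffices to show that each of these $r$ disks contains at most one crossing from left to right. This is clear for types (i) and (iii).

At a saddle $x$, the two sides of the band are traversed in opposite directions, so they leave $W$ through different strands of $C_\theta$. If there were two crossings from left to right, then both strands would belong to $\gamma$ and both sides of the band to $\gamma'$. Consider the arc in $S$ that descends from $x$ to the two strands in $D_\theta$, and close it up along $\gamma$. Consider also the arc in $S$ that ascends from $x$ to the two sides of the band in $D_{\theta'}$, and close it up along $\gamma'$. These two closed curves meet only at $x$, where they cross. This is impossible on a sphere.
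\end{proof}

\begin{prop}\label{prop:count}
Let $b\geq1$. Suppose that a generic sphere $S$ meets $A$, meets $L$ in at most $2b$ points, and meets no regular page in an inessential arc. Then $|\omega(\beta)|\leq b$.
\end{prop}
\begin{proof}
We show that $\omega(\beta)\leq b$. Exchanging left and right throughout gives $\omega(\beta)\geq-b$.

Choose at least two regular pages that cut $S^3$ into \emph{slabs}, each containing at most one singular page. If a slab contains two events, push $S$ slightly in the $\theta$-direction near one of them, keeping $L$ invariant, and split the slab by an \emph{auxiliary} page between the two events. Lemma~\ref{lem:step} applies to each half of such a slab. It also still applies to the whole, since the two outer pages are unchanged. We now have regular pages at $\theta_0<\dots<\theta_N=\theta_0+1$, where the one at $\theta_0$ is not auxiliary, and each slab contains at most one event. Inessential arcs can occur only in auxiliary pages, no two of which are consecutive.

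The arcs in which $S$ meets these pages are the edges of a graph $G\subset S$ on the $V\geq2$ vertices of $S$; circles of intersection are ignored. At a vertex $v$, the edges $\gamma_v(\theta_{i-1})$ and $\gamma_v(\theta_i)$ bound a \emph{corner} $(v,i)$, for $1\leq i\leq N$. The \emph{faces} are the compact connected surfaces obtained by cutting $S$ along $G$. They need not be disks. A \emph{bigon} is a face that is a disk with two corners.

Call a corner \emph{trivial} if it belongs to a bigon disjoint from $L$. Call the corner $(v,i)$ \emph{costly} if it is not trivial and the $i$th slab contains an event that is expanding for $v$. Let $r(v)$ be the number of costly corners at $v$.

\begin{claim}\label{claim:vertex}
Every vertex $v$ satisfies $\omega(\beta)\leq r(v)$.
\end{claim}
Write $\gamma_i=\gamma_v(\theta_i)$. Away from $A$, the map $(p,\theta)\mapsto\Phi_\theta(p)$ is a covering. If $(v,i)$ is trivial, we may therefore lift its bigon to $(D\setminus P)\times\R$ and project it to $D\setminus P$. This gives a homotopy from $\gamma_{i-1}$ to $\gamma_i$ relative to the endpoints, so $[\gamma_{i-1}]=[\gamma_i]$. In particular, an inessential $\gamma_i$ is not adjacent to a trivial corner at $v$, because its two neighbors are essential.

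Now go through $\gamma_0,\dots,\gamma_N$, passing from each essential arc to the next essential one. Each step crosses either one trivial corner, or one nontrivial corner, or the two nontrivial corners on either side of an auxiliary page. In the first case $[\gamma_i]$ does not change. In the other two cases Lemma~\ref{lem:step} applies, with $r$ equal to the number of costly corners crossed. Together with~\eqref{eq:monodromy}, this gives
\[\beta[\gamma_0]=[\gamma_N]\leq\tau^{r(v)}[\gamma_0],\]
and the claim follows from~\eqref{eq:omega}.

\begin{claim}\label{claim:euler}
$\sum_v r(v)\leq 2V-4+2b$.
\end{claim}
Suppose that a face $F$ has $c(F)$ corners, $r(F)$ of them costly, and contains $p(F)$ points of $L$. An edge is a transverse intersection of $S$ with a page, so each of its two sides faces the same slab along its whole length. Hence all corners $(v,i)$ on one boundary component of $F$ have the same index $i$. Along that component $W_v$ alternates between the two balls, and the $i$th slab contains at most one event. It follows that $c(F)$ is even and $r(F)\leq c(F)/2$. Consequently,
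\begin{equation}\label{eq:face}
r(F)\leq c(F)-2\chi(F)+p(F).
\end{equation}
Indeed, if $F$ is not a disk, then $\chi(F)\leq0$. If $F$ is a disk with $c(F)\geq4$, then $c(F)/2\leq c(F)-2$. If $F$ is a bigon, then $r(F)\leq1$, and $r(F)=0$ unless $p(F)\geq1$.

If $G$ has $E$ edges, then $\sum_Fc(F)=2E$ and $V-E+\sum_F\chi(F)=2$. Summing~\eqref{eq:face} over all faces gives
\[\sum_vr(v)\leq 2E-2(2-V+E)+2b=2V-4+2b,\]
as claimed.

Finally,
\[V(b+1)-(2V-4+2b)=(V-2)(b-1)+2>0.\]
By Claim~\ref{claim:euler}, some vertex $v$ has $r(v)\leq b$, and Claim~\ref{claim:vertex} gives $\omega(\beta)\leq b$.
\end{proof}

\section{Bridge index and braid index}\label{sec:proofs}

We can now prove the statements of the introduction.

\begin{thmbridge}
Let $n\geq 2$ and $\beta\in B_n$, and let $b$ be the bridge index of $\widehat\beta$. If $b<n$, then $|\omega(\beta)|\leq b$.
\end{thmbridge}
\begin{proof}
Apply Proposition~\ref{prop:count} to the sphere provided by Proposition~\ref{prop:sphere}.
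\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
Suppose that $\widehat\beta$ is isotopic to the closure of an $m$-braid with $m\leq n-1$. Draw that closed braid close to a round circle in a vertical plane. Its height has $m$ local maxima, so $b\leq m<n$. Theorem~\ref{thm:bridge} gives $|\omega(\beta)|\leq b\leq n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MN}]
As $\Delta^2$ is central, $\beta\succeq\Delta^{2n}$ implies $\beta^k\succeq\Delta^{2nk}$ for all $k\geq1$. The Dehornoy floor of $\beta^k$ is then at least $nk$, so $\omega(\beta)\geq n$. If $\beta\preceq\Delta^{-2n}$, the same argument applies to $\beta^{-1}$. In both cases Theorem~\ref{thm:bridge} rules out $b<n$, and the braid index lies between $b$ and $n$.
\end{proof}

\section{Optimality and a question}\label{sec:optimality}

The bound in Theorem~\ref{thm:bridge} cannot be lowered by more than one.

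\begin{example}
For $2\leq m<n$, consider the $n$-braid
\[\beta_{n,m}=(a_1\cdots a_{n-1}a_{n-1}\cdots a_1)^{m-1}a_1\cdots a_{n-1}.\]
Malyutin and Netsvetaev~\cite{MN} observed that its closure is also the closure of an $m$-braid, and $\omega(\beta_{n,m})=m-1$ by~\cite[Example~6.1]{FH}. Thus $b\leq m<n$ and $\omega(\beta_{n,m})\geq b-1$.
\end{example}

Feller and Hubbard ask whether $n-1$ can be replaced by $n-2$ in Theorem~\ref{thm:FH} when $n\geq3$; see~\cite[Question~7.3]{FH}. We do not settle this. By Theorem~\ref{thm:bridge}, the closure of a counterexample would have bridge index and braid index both equal to $n-1$. A positive answer to the following question would exclude that case.

\begin{question}
If the closure of $\beta\in B_n$ has bridge index $b$ with $2\leq b<n$, is $|\omega(\beta)|\leq b-1$?
\end{question}

\end{document}
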